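# Bose-Fermi mixtures in the molecular limit: exact occupation of the Pauli-excluded region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of a dilute lattice Bose-Fermi mixture in which the bosons bind to fermions. T-matrix theory predicts that the bosonic momentum distribution vanishes at low momenta when $n_B<n_F/2$. We prove that this indirect Pauli exclusion is exact at orders $k_F^3$ and $k_F^4$, and that the excluded region is occupied at order $k_F^5$. The occupation is given by an explicit integral times the square of the exact atom-molecule scattering length. We also obtain the energy to first order in that length. The proofs concern the true ground state in the thermodynamic limit. They require stability against clusters larger than the molecule, which we prove for strong attraction and bosons heavier than the fermions.

## I. INTRODUCTION

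A strong boson-fermion attraction is expected to turn a Bose-Fermi mixture with $n_B<n_F$ into two Fermi seas, one of molecules and one of unpaired fermions [1,2]. The transition toward this regime has been observed [3].

Fratini and Pieri [4] found that the bosonic momentum distribution $n_B(k)$ then develops an empty region. Guidini, Bertaina, Fratini, and Pieri [5] derived it analytically from the T-matrix approximation: $n_B(k)=0$ for $k<k_{UF}-P_{CF}$, where $k_{UF}$ and $P_{CF}$ are the radii of the two seas. Fixed-node Monte Carlo calculations show a strong suppression there, although their estimator depends on the trial state [5,6]. The T-matrix treats atom-molecule scattering in the Born approximation. These works therefore leave open whether the region is really empty, and what fills it otherwise.

Here we answer both questions for the lattice-regularized contact interaction. The region is filled by virtual atom-molecule collisions, and we determine the resulting distribution exactly at leading order.

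For elementary repulsive fermions, the first-order energy was proved in Refs. [7,8]. The leading correction to their momentum distribution goes back to Belyakov [9] and was recently established for a trial state [10]. Our stability condition is similar in spirit to Fefferman's [11]. The correlation unitary of Sec. II C adapts an idea of Ref. [12]. We also use localization in Fock space [13], Agmon estimates [14], and the pull-through formula of field theory.

Section II states and proves the result, and compares it with the T-matrix. Section III proves stability at strong attraction. Section IV discusses what remains open.

## II. DERIVATION OF THE EXACT ASYMPTOTIC EQUATIONS

### A. Preliminaries and main result

We consider fermions $f_x$ and hard-core bosons $b_x$ on $\mathbb Z^3$, with $\hbar=1$:

$$
\begin{aligned}
H={}&\sum_{\langle xy\rangle}\big[t_F(f_x-f_y)^\dagger(f_x-f_y)+t_B(b_x-b_y)^\dagger(b_x-b_y)\big]\\
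&-U\sum_xn^B_xn^F_x+\sum_{x\ne y}W(x-y)n^B_xn^B_y .
\end{aligned}\tag{1}
$$

Here $t_{F,B}=1/2m_{F,B}$, and $W\ge0$ has finite range and may vanish. We take $U$ above the two-body binding threshold. A molecule at rest has binding energy $E_b$, effective mass $M$, and normalized wave function $\phi>0$. We set

$$Z=\Big[\sum_r\phi(r)\Big]^2,\qquad H_0=H+E_bN_B,\qquad g=\frac{2\pi a_{DF}}{m_{DF}} .$$

The length $a_{DF}$ is the exact atom-molecule scattering length, defined in Sec. II B, and $m_{DF}^{-1}=m_F^{-1}+M^{-1}$.

An operator is *quasi-local* at a site if it is a sum of terms supported within distance $r$ of that site, with norms decaying faster than any power of $r$. Stability of the molecular gas means the following.

**(S)** Let $O$ be self-adjoint, quasi-local, and conserve $N_B$ and $N_F$. If it annihilates the vacuum, all one-fermion states, and all one-molecule states, then its translates satisfy $\sum_xO_x\le C_OH_0$ at all finite particle numbers.

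In words, no larger cluster binds, even after a small change of the interactions among atoms and molecules.

We fix $k_1,k_2>0$, write $m_1=m_F$ and $m_2=M$, and choose

$$\mu_F=\mu_1,\qquad \mu_B=\mu_2-\mu_1-E_b,\qquad \mu_\sigma=(\varepsilon k_\sigma)^2/2m_\sigma .$$

The molecular limit is $\varepsilon\to0$, with $k_{UF}=\varepsilon k_1$ and $P_{CF}=\varepsilon k_2$. Let $n_\sigma=(\varepsilon k_\sigma)^3/6\pi^2$.

Let $\omega$ be any infinite-volume limit, at fixed $\varepsilon$, of ground states of $K=H-\mu_BN_B-\mu_FN_F$ in periodic boxes, with definite particle numbers and momentum. We write $\omega[\,\cdot\,]$ for an expectation per site, and $\|O\|_\omega=\omega(O^\dagger O)^{1/2}$. The state $\omega$ minimizes $\omega[K]$. It is represented by a vector $\Psi$, and the excitation Hamiltonian defined by $\mathcal KO\Psi=[K,O]\Psi$ is nonnegative.

**Theorem.** *Assume (S). Then the following hold as $\varepsilon\to0$.*

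*(i) The densities satisfy $n_B/n_2\to1$ and $(n_F-n_B)/n_1\to1$. For some $\delta>0$,*

$$
\begin{aligned}
\omega[H]={}&-E_bn_B+\frac3{10}(6\pi^2)^{2/3}\Big[\frac{(n_F-n_B)^{5/3}}{m_F}+\frac{n_B^{5/3}}M\Big]\\
&+g\,n_B(n_F-n_B)+O(\varepsilon^{6+\delta}).
\end{aligned}\tag{2}
$$

*(ii) On $\mathbb R^3$,*

$$\varepsilon^{-3}n_B(\varepsilon\mathbf k)\to Z\int\!\frac{d\mathbf P}{(2\pi)^3}\,\Theta(k_2-P)\,\Theta(|\mathbf P-\mathbf k|-k_1).\tag{3}$$

*(iii) If $k_1>k_2$, then on the ball $k<k_1-k_2$,*

$$\varepsilon^{-5}n_B(\varepsilon\mathbf k)\to Zg^2I(k),\qquad I(k)>0,\tag{4}$$

*where*

$$
\begin{aligned}
I(k)={}&\frac12\int\!\frac{d\mathbf q\,d\mathbf Q\,d\mathbf p}{(2\pi)^9}\Big[\frac1{\Delta(\mathbf p,\mathbf p'+\mathbf k;\mathbf q,\mathbf Q)}-\frac1{\Delta(\mathbf p',\mathbf p+\mathbf k;\mathbf q,\mathbf Q)}\Big]^2\\
&+\frac12\int\!\frac{d\mathbf Q\,d\mathbf Q'd\mathbf p}{(2\pi)^9}\Big[\frac1{\Delta(\mathbf p,\mathbf P;\mathbf Q-\mathbf k,\mathbf Q')}-\frac1{\Delta(\mathbf p,\mathbf P;\mathbf Q'-\mathbf k,\mathbf Q)}\Big]^2
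\end{aligned}\tag{5}
$$

*and*

$$\Delta(\mathbf p,\mathbf P;\mathbf q,\mathbf Q)=\frac{p^2-q^2}{2m_F}+\frac{P^2-Q^2}{2M}.$$

*In Eq. (5), $\mathbf p'=\mathbf q+\mathbf Q-\mathbf p-\mathbf k$ and $\mathbf P=\mathbf Q+\mathbf Q'-\mathbf p-\mathbf k$. The integrals are restricted to $q<k_1<p,p'$ and $Q,Q'<k_2<P$.*

The limits (3) and (4) hold after integration against any continuous function with compact support in the stated region. The distribution includes any condensate.

**Proposition.** *If $0<t_B<t_F$ and $U$ is large enough, then (S) holds and $a_{DF}>0$.*

Below, $\lesssim$ omits constants independent of $\varepsilon$. These may grow polynomially with the diameter of a local operator, which is harmless in quasi-local sums. We use the Lieb-Robinson bound in the following form [15]. Evolution generated by a uniformly quasi-local even interaction preserves quasi-locality. For a finite-range Hamiltonian, so does a time average with a Schwartz function.

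### B. Molecules and atom-molecule scattering

We label the four states of a site by two canonical fermions:

$$f^\dagger|0\rangle=c_1^\dagger|0\rangle,\qquad b^\dagger f^\dagger|0\rangle=c_2^\dagger|0\rangle,\qquad b^\dagger|0\rangle=c_1^\dagger c_2^\dagger|0\rangle .$$

From now on, "particle" means a $c$ particle, so a lone boson counts as two. We write $i=(\sigma,x)$, and $A_\alpha=c_ic_j$ for a pair $\alpha=(i,j)$.

For a wave function $\beta$, let $\beta^+$ be the polynomial in creation operators with $\beta^+|0\rangle=\beta$, and let $\beta^-$ be its adjoint. Our quasi-local operators change $N_B+N_F$ by bounded amounts. They therefore map localized few-particle states to rapidly decaying few-particle states.

We say that a quasi-local $O$ has *type* $(m,n)$ if $O$ annihilates states with fewer than $n$ particles and $O^\dagger$ annihilates states with fewer than $m$. Such an operator is a rapidly convergent sum of terms

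$$c^\dagger_{i_1}\cdots c^\dagger_{i_m}\,B\,c_{j_1}\cdots c_{j_n},\qquad B\text{ local}.\tag{6}$$

To see this, let $O_r$ be the truncation at radius $r$, and let $\Pi^n_r$ project onto at least $n$ particles within that radius. Testing on states that are empty outside gives $\|O_r-\Pi^m_rO_r\Pi^n_r\|\le2\|O-O_r\|$. Now telescope in $r$, and resolve $\Pi_r^n$ according to the first $n$ occupied modes. In particular, $O-(O|0\rangle)^+$ always has the form (6) with $n=1$.

*Dressing.* At total momentum $\mathbf P$, the relative hopping of a boson-fermion pair along axis $a$ has modulus $|t_F+t_Be^{iP_a}|$. The band is widest at $P=0$, so the bound state exists and is analytic for every $\mathbf P$. Call its energy $-E_b+e_2(\mathbf P)$.

The bound-state equation is a power series in the squared moduli with positive coefficients. Hence $e_2$ is bounded above and below by multiples of $e(\mathbf P)=\sum_a2(1-\cos P_a)$. The Hellmann-Feynman theorem gives $M=(m_B+m_F)/\langle\cos p_a\rangle_\phi>m_F$.

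Write the bound state as $\cos\vartheta\,|\text{on-site}\rangle+\phi^\perp$, with $0\le\vartheta<\pi/2$. Let $\beta_x$ be the Wannier function of $(\vartheta/\sin\vartheta)\phi^\perp$, and put

$$X=\sum_{x,y,z}\beta_x(y,z)\,b_y^\dagger f_z^\dagger f_xb_x-\text{H.c.}$$

Then $e^X$ rotates each on-site pair state into the molecule of the same momentum. It acts trivially if $N_B=0$ or $N_F=0$. We replace every physical operator $O$ by $e^{-X}Oe^X$, and transform $\omega$ accordingly.

Now $H_0$ preserves the one-particle space, and

$$H_0=T+V,\qquad T=\sum_{\sigma,\mathbf p}e_\sigma(\mathbf p)c^\dagger_{\sigma\mathbf p}c_{\sigma\mathbf p},\qquad V=\sum_xV_x,\tag{7}$$

with $e_1=t_Fe$ and $V_x$ of type $(2,2)$. To obtain $V_x$, subtract from the energy density its one-body part, its part $\sum_i\beta_i^+c_i$ mapping one particle to three, and the adjoint of the latter. The translates of the one-to-three part sum to zero, because the one-particle space is invariant.

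We have $K=K_0+V+2\mu_1\sum_xn_{1x}n_{2x}$, where $K_0$ has dispersions $\xi_\sigma=e_\sigma-\mu_\sigma$. The last term is nonnegative and of type $(2,2)$. Its factor $\varepsilon^2$ places it within all error bounds below, so we omit it.

*A pair bound.* Let $c^{<s}$ be $c$ filtered by a bounded function supported in $p\lesssim s$. In any translation-invariant state,

$$\|c_i^{<s}c_j\|_\omega^2\lesssim s\,\omega[T].\tag{8}$$

Indeed, the part of $c_i$ in a dyadic momentum shell of radius $s'$ has operator norm $\lesssim s'^{3/2}$ and $\omega$-norm $\lesssim\omega[T]^{1/2}/s'$. Use the first bound for the slower factor and the second for the faster, and sum over shells.

The same proof gives the operator inequality $\sum_xA^\dagger_{\alpha+x}A_{\alpha+x}\lesssim T$. Thus (S) is equivalent to

$$H_0\ge c_0T,\qquad c_0>0.\tag{9}$$

For the forward implication, apply (S) to a sum of projectors $\Pi_r^2$ dominating $-V_x$. By restriction to large boxes, Eq. (9) also holds per site in translation-invariant states.

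*Scattering.* We work at zero total momentum, with inner products per site. For such a wave function $\beta$, let $\beta_x$ be the part in which the particle of species 2 is at $x$. Put $\mathbf 1=\sum_{x,y}c^\dagger_{1y}c^\dagger_{2x}|0\rangle$.

By Eqs. (8) and (9), the forms $H_0$ and $T$ are equivalent. The Lax-Milgram lemma then gives a unique solution $\psi=\mathbf 1+\eta$ of $H_0\psi=0$ with $N_B=1$ and $N_F=2$, where $\eta$ decays and has finite kinetic energy.

This solution has a two-particle part, and a four-particle part containing a lone boson. On the latter subspace $H_0\gtrsim\sum_xn_{1x}n_{2x}=1$. The inverse of this block has a rapidly decaying kernel, since its iterated commutators with the coordinates are bounded. The two parts are coupled only through $V$, so the four-particle part decays rapidly.

The two-particle part $v(r)$ of $V\psi$ also decays rapidly, and

$$\hat\eta^{(2)}=-\frac{\hat v}{e_1+e_2},\qquad g=\hat v(0).$$

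Hence $\psi^{(2)}(r)\simeq1-a_{DF}/r$ at large $r$, which defines $a_{DF}$.

Fix an even cutoff $\chi$, equal to 1 for $p\le1$ and to 0 for $p\ge2$, with $\chi$ and $\bar\chi=(1-\chi^2)^{1/2}$ smooth. Define $\eta^R=\eta-\chi(Rp)\eta^{(2)}$. Its two-particle part is $O\big((1+r)^{-1}(1+r/R)^{-n}\big)$ for every $n$, and $\sup|\eta-\eta^R|\lesssim1/R$. Consequently

$$\rho\equiv H_0(\mathbf 1+\eta^R)=\chi(Rp)v+O(1/R),\qquad g_R\equiv\langle\mathbf 1+\eta^R|\rho\rangle=g+O(1/R),\tag{10}$$

where the first remainder decays rapidly, uniformly in $R$.

### C. The energy and the pair amplitude

Let $\kappa$ be a large fixed multiple of $\varepsilon$. Define the slow operators $c^\circ=\chi(p/\kappa)^2c$ and $a_x=c^\circ_{2x}c^\circ_{1x}$. They satisfy $\|a_x\|\lesssim\varepsilon^3$ and $\|a_x-a_y\|\lesssim\varepsilon^4|x-y|$.

**Lemma 1.** *Part (i) of the theorem holds. The momentum distributions of $c_1,c_2$ differ from the Fermi steps by $O(\varepsilon^{7/2})$ in $L^1$. For $O$ of type $(0,2)$ at $x$,*

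$$\|O-(O\psi)^+a_x\|_\omega\lesssim\varepsilon^{3+\delta/2}.\tag{11}$$

*Proof. Step 1: first bounds.* Add an auxiliary copy $\tilde c$ of the fields, in its vacuum. With the cutoffs evaluated at $p/\kappa$, define

$$l=\chi c-\bar\chi\tilde c,\qquad h=\bar\chi c+\chi\tilde c .$$

These are independent canonical fields, and $K_0(c)+K_0(\tilde c)=K_0(l)+K_0(h)$. Within this proof we take $c^\circ=\chi l$, which acts in the same way on $\Psi$.

The rotation taking $c$ to $h$ has a quadratic generator whose terms touching a given site have total norm $O(\varepsilon^{3/2})$. Hence $\|B(c)-B(h)\|\lesssim\varepsilon^{3/2}\|B\|$ for local $B$.

Let $\tau=\omega[T(h)]$. The density of $h$ is $\lesssim\tau/\kappa^2$, and that of $l$ is $\lesssim\varepsilon^3$. Therefore $\|A(c)-A(h)\|_\omega^2\lesssim\varepsilon^6+\varepsilon\tau$. By Eqs. (6) and (8),

$$|\omega[V(c)-V(h)]|\le c_0\tau/4+C\varepsilon^6 .$$

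Let $E_0$ be the minimum of $K_0$ per site, and let $D=\omega[K_0(l)]-E_0\ge0$. For large $\kappa/\varepsilon$, Eq. (9) gives $\omega[K]\ge E_0+D+c_0\tau/2-C\varepsilon^6$. The free Fermi seas, used as a trial state, give $\omega[K]\le E_0+C\varepsilon^6$. Thus $D,\tau\lesssim\varepsilon^6$.

The quantity $D$ is the deviation of the distribution of $l$ from the Fermi steps, weighted by $|\xi_\sigma|$. Separating a thin shell around each Fermi surface bounds the unweighted deviation by $C(\varepsilon D)^{1/2}$. This proves the $L^1$ claim. Normal ordering with respect to the Fermi seas then gives the last of the bounds

$$\|A(h)\|_\omega\prec\varepsilon^3,\qquad\|h_i\|_\omega\prec\varepsilon^2,\qquad|\omega(a_0^\dagger a_0)-n_1n_2|\prec\varepsilon^{25/4}.\tag{12}$$

Here $\prec$ allows an additional fixed power of $R=\varepsilon^{-\delta}$.

*Step 2: an energy identity.* Build $\eta_x^\pm$ from $\eta^R_x$ and the fields $h$, and set

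$$Y=\sum_x(\eta_x^+a_x-a_x^\dagger\eta_x^-),\qquad\omega_s(O)=\omega_0(e^{-sY}Oe^{sY}).$$

For local $O(h)$ we have $\|[O,Y]\|\prec\varepsilon^3$. Also $[a_0,Y]=-\sum_y[a_0,a_y^\dagger]\eta_y^-$, with $\sum_y\|[a_0,a_y^\dagger]\|\lesssim\varepsilon^3$. So if Eq. (12) holds at one end of $0\le s\le1$, it holds throughout, and $\|[a_0,Y]\|_{\omega_s}\prec\varepsilon^6$.

Insert $c=h+c^\circ+(\bar\chi-1)h$ into $A_\alpha(c)$. Each mixed term contains a factor of operator norm $O(\varepsilon^{3/2})$ and an annihilator of $h$. Therefore

$$\|A_\alpha(c)-A_\alpha(h)-\langle0|A_\alpha|\mathbf 1\rangle a_0\|_{\omega_s}\prec\varepsilon^{7/2}.\tag{13}$$

Put $\ell_s(\beta)=\omega_s(\beta_0^+a_0)$. Up to errors $\prec\varepsilon^{25/4}$,

$$
\begin{aligned}
\omega_s[V(c)]&=\omega_s[V(h)]+2\,\mathrm{Re}\,\ell_s(V\mathbf 1)+\langle\mathbf 1|V|\mathbf 1\rangle n_1n_2,\\
\partial_s\omega_s[H_0(h)]&=2\,\mathrm{Re}\,\omega_s([H_0(h),\eta_0^+]a_0)=2\,\mathrm{Re}\,\ell_s(H_0\eta^R),\\
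\partial_s\ell_s(\beta)&=\sum_y\omega_s(a_y^\dagger[\eta_y^-,\beta_0^+]a_0)=\langle\eta^R|\beta\rangle n_1n_2 .
\end{aligned}
$$

The first line uses Eqs. (6) and (13). In each line we replace an operator $B(h)$ acting on $a_0$ by $(B|0\rangle)^+$. By Eqs. (6) and (12), this costs $\prec\varepsilon^5$ in the state norm, while the opposite side of the inner product is $\prec\varepsilon^3$. Between $a^\dagger$ and $a$ the same replacement on both sides leaves the vacuum expectation. Shifting the position of $a$ costs $\prec\varepsilon^7$.

Integrating in $s$ gives

$$\omega_1[T(h)+V(c)]=\omega_0[H_0(h)]+2\,\mathrm{Re}\,\ell_0(\rho)+g_Rn_1n_2+O(R^C\varepsilon^{25/4}).\tag{14}$$

*Step 3: upper bound.* Take for $\omega_0$ the Fermi seas of $l$ and the vacuum of $h$. The first two terms on the right of Eq. (14) vanish. Since $\|[K_0(l),a_0]\|\lesssim\varepsilon^5$, the flow changes $\omega_s[K_0(l)]$ by $\prec\varepsilon^8$.

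The field $\tilde c=-\bar\chi l+\chi h$ annihilates $\omega_0$, and $\|[\tilde c_i,Y]\|_{\omega_s}\prec\varepsilon^3$. Hence $-\omega_1[K_0(\tilde c)]\le CR^C\varepsilon^8$. Restricting $\omega_1$ to the physical fields gives a trial state, and

$$\omega[K]\le E_0+g_Rn_1n_2+O(R^C\varepsilon^{25/4}).$$

*Step 4: lower bound.* Now take $\omega_1=\omega$, and let $\tau_0=\omega_0[T(h)]$. Equations (8) and (10) give $|\ell_0(\rho)|\lesssim\varepsilon^3(\tau_0/R)^{1/2}$.

In $\omega$, the field $h$ occupies only momenta $p\ge\kappa$. Following $[1-\chi(2p/\kappa)]h$ along the flow therefore bounds its density by $C\tau_0/\kappa^2+O(R^C\varepsilon^6)$, with the first constant independent of $\kappa/\varepsilon$. Its chemical-potential term can thus be absorbed. Equations (9) and (14) yield

$$\omega[K]\ge E_0+g_Rn_1n_2+D+c_0\tau_0/2-C\varepsilon^6/R-O(R^C\varepsilon^{25/4}).$$

For small $\delta$, the two bounds give $D,\tau_0\lesssim\varepsilon^{6+\delta}$ and $\omega[K]=E_0+gn_1n_2+O(\varepsilon^{6+\delta})$. The densities differ from $n_\sigma$ by $O(\varepsilon^{(7+\delta)/2})$. Adding back the chemical-potential terms gives Eq. (2), because the second derivative of the ideal-gas energy with respect to density is $O(\varepsilon^{-1})$.

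*Step 5: the pair amplitude.* By Eq. (8),

$$\|e^YA(h)e^{-Y}\|_\omega=\|A(h)\|_{\omega_0}\lesssim\varepsilon^{3+\delta/2}.$$

Expand to first order in $Y$. The remainder is bounded by $\sup_s\|[[A,Y],Y]\|_{\omega_s}\prec\varepsilon^6$. Moreover $\|[A,Y]-(A\eta^R)^+a_0\|_\omega\prec\varepsilon^5$. Replacing $\eta^R$ by $\eta$ costs $O(\varepsilon^3/R)$, and replacing $h$ by $c$ in the creation operator costs $O(\varepsilon^{9/2})$.

Together with Eq. (13), this proves Eq. (11) for $O=A$. The general case follows from Eq. (6) and $\|c_ia_x\|_\omega\lesssim\varepsilon^{9/2}$. ∎

### D. Local bounds

The energy alone does not exclude rare dense regions, which could dominate the small quantity (4). We control them using $\mathcal K\ge0$. Define

$$w_x=(1+\varepsilon|x|)^{-4},\qquad G=1+\sum_iw_in_i,\qquad\|\Phi\|_-=\|(\mathcal K+\varepsilon^2)^{-1/2}\Phi\| .$$

**Lemma 2.** *Let $L_x$ be $\varepsilon c_{\sigma x}$, a lattice gradient $\nabla c_{\sigma x}$, or $A_{\alpha+x}$. For all vectors $\Phi_x$ and integers $n\ge0$,*

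$$\Big\|\sum_xL_x^\dagger\Phi_x\Big\|_-^2\lesssim\sum_xw_x^{-1}\|\Phi_x\|^2,\tag{15}$$

$$\Big\|G^n\sum_xc_{\sigma x}^\dagger\Phi_x\Big\|^2\lesssim\sum_xw_x^{-1}\|G^{n+1}\Phi_x\|^2 .\tag{16}$$

*Let $c^{>s}$ be $c$ filtered by $1-\chi(p/s)$ or $1-\chi(p/s)^2$, with $s\ge\kappa$. Then*

$$\|G^n\Psi\|\lesssim1,\qquad\|G^nA_\alpha\Psi\|\lesssim\varepsilon^3,\qquad\|G^nc_i^{>s}\Psi\|\lesssim\varepsilon^3(sw_i)^{-1/2}.\tag{17}$$

*Proof. Step 1: localization.* Let $\mathcal B_m$ be the cube $|x|_\infty\le m/\varepsilon$. Choose $\theta^2+\bar\theta^2=1$, with gradients $O(\varepsilon)$, such that $\theta=1$ on $\mathcal B_m$ and $\theta=0$ outside $\mathcal B_{m+1}$.

Let $\Gamma_\theta$ be the unital positive map that replaces $c$ by $\theta c$ in normal-ordered monomials. On even operators, $\Gamma_{\bar\theta}$ is a finite product of one-mode channels, with Kraus operators $\bar\theta_i^{\,n_i}$ and $\theta_ic_i$. Applying these channels to $\mathcal K\ge0$ gives

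$$\mathcal K\ge\Gamma_\theta(K)+[K-\Gamma_\theta(K)-\Gamma_{\bar\theta}(K)].\tag{18}$$

Write $V=\sum V_{x,r}$, where $V_{x,r}$ has radius $r$ and type $(2,2)$. It is bounded in both signs by $\|V_{x,r}\|\sum_\alpha A_\alpha^\dagger A_\alpha$, with $\alpha$ ranging over its support. So are its images under $\Gamma_\theta$ and $\Gamma_{\bar\theta}$. Let $\mathcal M_m$ be the sum of these bounds over $x\in\mathcal B_m$ and $r\le1/2\varepsilon$.

In the bracket of Eq. (18), terms supported where $\theta=1$, or where $\theta=0$, cancel. The hopping terms acquire a factor $O(\varepsilon^2|x-y|^2)$. Terms of range exceeding $1/2\varepsilon$ contribute $O(m^3\varepsilon^2)$.

Set $T_m=\Gamma_\theta(T)$. Equation (9) gives $\Gamma_\theta(H_0)\ge c_0T_m$, and the pair bound gives $T_m\gtrsim\mathcal M_{m-1}$. Counting the modes with $e_\sigma<E\varepsilon^2$ gives $T_m\ge E\varepsilon^2N(\mathcal B_m)-C_Em^3\varepsilon^2$ for any $E$. Hence, for $m\ge2$,

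$$
\begin{aligned}
\mathcal K\ge{}&c\,[T_m+\mathcal M_{m-1}+E\varepsilon^2N(\mathcal B_m)]\\
&-C[\mathcal M_{m+2}-\mathcal M_{m-1}+\varepsilon^2N(\mathcal B_{m+2})]-C_Em^3\varepsilon^2 ,
\end{aligned}
$$

with $c,C$ independent of $E$. Sum with weights $e^{-\nu m}$, choosing $C(e^{3\nu}-1)<c$ and then $E$ large. The negative operator terms are absorbed, leaving

$$T_2+\varepsilon^2N(\mathcal B_2)\lesssim\mathcal K+\varepsilon^2 .$$

Summing translates with summable weights gives $\sum_xw_xL_x^\dagger L_x\lesssim\mathcal K+\varepsilon^2$. Equation (15) is the dual of this inequality.

Equation (16) follows by duality from $\sum_iw_ic_i^\dagger G^{-1}c_i\le1$, together with $Gc_i^\dagger=c_i^\dagger(G+w_i)$.

*Step 2: moments.* Put $F=(G+\lambda)^n$. A hop from $x$ to $y$ changes $F$ by a relative amount $\lesssim|w_x-w_y|/\lambda$. Emptying the support of $V_{x,r}$ changes it by a relative amount $\lesssim w_xr^C/\lambda$, and the resulting operator commutes with $V_{x,r}$. Step 1 therefore gives

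$$\pm[F,[F,K]]\lesssim\lambda^{-2}F(\mathcal K+\varepsilon^2)F .$$

For large fixed $\lambda$, the double-commutator identity implies

$$\mathrm{Re}\langle F^2\Phi,\mathcal K\Phi\rangle\ge\tfrac12\langle F\Phi,(\mathcal K-\varepsilon^2)F\Phi\rangle .\tag{19}$$

Take $\Phi=\Psi$ and use Step 1 again. We get $\omega(GF^2)\lesssim\omega(F^2)$, so $\|G^n\Psi\|\lesssim1$ by Hölder's inequality.

Quasi-local operators and smeared fields preserve these bounds, since their iterated commutators with $G$ are bounded. Interpolating between the moments and the error in Eq. (11) gives the second bound in Eq. (17).

*Step 3: high momenta.* Let $u_t=e^{-t\xi_\sigma}u$, where $u$ is the kernel of $c_i^{>s}$. Differentiating $e^{-t\mathcal K}c_\sigma(u_t)\Psi$ gives

$$c_\sigma(u)\Psi=-\int_0^\infty dt\,e^{-t\mathcal K}[c_\sigma(u_t),V]\Psi .\tag{20}$$

Equation (19) implies $\|G^ne^{-t\mathcal K}G^{-n}\|\lesssim e^{t\varepsilon^2}$. The commutator $[c_j,V]$ has type $(1,2)$. By Eq. (16) and the bound on $G^nA\Psi$, the weighted norm of the integrand is at most

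$$C\varepsilon^3e^{t\varepsilon^2}\|w^{-1/2}u_t\|_2\lesssim\varepsilon^3w_i^{-1/2}\,t^{-3/4}e^{-cts^2}.$$

Integration gives the last bound in Eq. (17). ∎

### E. Particle and hole amplitudes

Let $\mathsf c_\sigma$ be continuum fields, and let $\Omega$ be their Fermi seas of radii $k_\sigma$. Let $\mathsf K\ge0$ be the free excitation energy with masses $m_\sigma$, and put $\mathsf V=\int\mathsf c_1^\dagger\mathsf c_2^\dagger\mathsf c_2\mathsf c_1$.

For $\hat u\in C_c^\infty(\mathbb R^3)$, set $u_\varepsilon(x)=\varepsilon^{3/2}u(\varepsilon x)$. For small $\varepsilon$, the fields $c_\sigma(u_\varepsilon)$ obey the same anticommutation relations as $\mathsf c_\sigma(u)$. A polynomial $P$ in the latter thus defines a lattice operator $P_\varepsilon$. Normal ordering and Lemma 1 give $\omega(P_\varepsilon)\to\langle\Omega,P\Omega\rangle$.

We write $\Phi_\varepsilon\rightsquigarrow\Phi$ if $\|\Phi-P\Omega\|$ and $\limsup_\varepsilon\|\Phi_\varepsilon-P_\varepsilon\Psi\|$ can be made arbitrarily small with a common $P$. This implies convergence of norms. It is preserved by sums, dominated integrals, and the fields above.

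It is also preserved by the dynamics. Put $\hat{\mathcal K}=\mathcal K/\varepsilon^2$. For a monomial $P$ with all creators on the left,

$$(\hat{\mathcal K}+1)P_\varepsilon\Psi=([\mathsf K,P]+P)_\varepsilon\Psi+O(\varepsilon^2)+\varepsilon^{-2}[V,P_\varepsilon]\Psi .$$

Terms of $[V,P_\varepsilon]\Psi$ containing $[V,c]$ have norm $O(\varepsilon^3)$, by Eqs. (16) and (17). In terms containing $[V,c^\dagger]$, which has type $(2,1)$, the pair creator moves to the far left. Equation (15) then gives $\|\cdot\|_-\lesssim\varepsilon^{3/2}$.

Both contributions vanish in the limit after applying $(\hat{\mathcal K}+1)^{-1}$. Since the vectors $(\mathsf K+1)P\Omega$ are dense, this resolvent converges to $(\mathsf K+1)^{-1}$ in the sense of $\rightsquigarrow$. By polynomial approximation, $e^{-t\hat{\mathcal K}}$ likewise converges to $e^{-t\mathsf K}$.

Let $\Omega'$ be the first-order correction to $\Omega$ due to $g\mathsf V$. It has one particle and one hole of each species, with amplitude $-g/\Delta$. It is not normalizable, but the vectors $\gamma\Omega'$ below are.

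**Lemma 3.** *Let $\gamma(u)=\mathsf c_2(u)$ with $\hat u$ supported in $p>k_2$, or $\gamma(u)=\mathsf c_1^\dagger(u)$ with $\hat u$ supported in $p<k_1$. Then $\varepsilon^{-1}\gamma_\varepsilon\Psi\rightsquigarrow\gamma\Omega'$.*

*Proof.* We show that

$$\Xi(u)\equiv\varepsilon^{-3}(\hat{\mathcal K}+1)^{-1}[\gamma_\varepsilon(u),V]\Psi\rightsquigarrow g(\mathsf K+1)^{-1}[\gamma(u),\mathsf V]\Omega,\tag{21}$$

with $\|\Xi(u)\|$ bounded by a Schwartz seminorm of $u$. This suffices. Indeed, $d=|\xi_\sigma(\varepsilon\mathbf p)|/\varepsilon^2$ is bounded away from zero on the support of $\hat u$. Integrating the analogue of Eq. (20) by parts gives

$$\varepsilon^{-1}\gamma_\varepsilon(u)\Psi=-\Xi(u)-\int_0^\infty dt\,e^{-t\hat{\mathcal K}}\,\Xi\big((1-d)e^{-td}u\big).$$

By dominated convergence, the limit carries the denominator $\mathsf K+d=\Delta$ and equals $\gamma\Omega'$.

To prove Eq. (21), fix a large $\Lambda$. We write $\approx$ for equality up to a vector with

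$$\|\cdot\|_-\le C\varepsilon^2\Lambda^{-1/2}+o(\varepsilon^2).$$

Such a vector contributes $O(\Lambda^{-1/2})+o(1)$ to $\Xi$. We let $\Lambda\to\infty$ after $\varepsilon\to0$.

*Particles.* Write $j_x=[c_{2x},V]$ as $\sum_ic_i^\dagger O_i$, with $O_i$ of type $(0,2)$. Equations (11) and (15) give

$$\sum_x\bar u_\varepsilon(x)j_x\Psi\approx\sum_x\bar u_\varepsilon(x)(j_x\psi)^+a_x\Psi .$$

The one-particle part of $j_x\psi$ is $-\sum_yv(y-x)c_{1y}^\dagger|0\rangle$. The other parts contain a pair creator and are negligible by Eq. (15).

The difference $\hat v(\mathbf p)-g\chi(p/\Lambda\varepsilon)$ is a sum of lattice gradients times kernels of weighted $\ell^1$ norm $O(1/\Lambda\varepsilon)$. By Eq. (15) with $L=\nabla c$, it contributes $O(\varepsilon^2/\Lambda)$. What remains contains only slow fields. It converges to the right side of Eq. (21), with the created momentum cut off at $\Lambda$. The cutoff can be removed because $\int^\infty d\mathbf p/p^4<\infty$.

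*Holes.* Put $\Phi_x=u_\varepsilon(x)c^\circ_{2x}\Psi$. By Lemma 2,

$$\sum_xw_x^{-m}\|G^n\Phi_x\|^2\lesssim\varepsilon^3\quad\text{for all }m,n .$$

In these norms, a lattice difference in $x$ gains a factor $\varepsilon$. Applying $\mathcal K$ gains $\varepsilon^2$, and applying $c_i$ gains $\varepsilon^{3/2}w_i^{-1/2}$.

Since $V$ vanishes on states without bosons, $[V,c_{1x}^\dagger]$ equals $\sum_z(Vc^\dagger_{1x}c^\dagger_{2z}|0\rangle)^+c_{2z}$ plus an operator of type $(2,2)$. Equations (15) and (17) give

$$[V,c_1^\dagger(u_\varepsilon)]\Psi\approx\sum_x(V\mathbf 1)_x^+\Phi_x .\tag{22}$$

To convert the bare interaction into $g$, we add the scattered wave. Take $R=1/\Lambda\varepsilon$, build $\eta_x^+$ from $\eta_x^R$ and the fields $c$, and set $\Upsilon=\sum_x\eta_x^+\Phi_x$. Two applications of Eq. (16) give

$$\|\Upsilon\|\lesssim R^{1/2}\varepsilon^{3/2}=\varepsilon\Lambda^{-1/2}.$$

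Thus adding $\mathcal K\Upsilon$ to Eq. (22) changes $\Xi$ by $O(\Lambda^{-1/2})$. We claim

$$\mathcal K\Upsilon\approx\sum_x[H_0,\eta_x^+]\Phi_x\approx\sum_x(H_0\eta^R_x)^+\Phi_x\approx\sum_x(H_0\eta^R)_x^+\Phi_x .\tag{23}$$

The first step drops $\mathcal K\Phi_x$ and the chemical potentials. These terms have norm $O(\varepsilon^3\Lambda^{-1/2})$, and $\|\cdot\|_-\le\|\cdot\|/\varepsilon$.

For the second step, use

$$[V,c_i^\dagger c_j^\dagger]=\{[V,c_i^\dagger],c_j^\dagger\}-c_j^\dagger[V,c_i^\dagger]+c_i^\dagger[V,c_j^\dagger].$$

The anticommutator and the four-particle part of $\eta^R$ give quasi-local terms, uniformly in $R$. After removal of their pure creation parts they have type $(2,1)$, and they contribute $O(\varepsilon^3)$ by Eq. (15). For the other two terms, apply Eq. (15) to the pair creator and Eq. (16) to the extra creator. They contribute $O(R^{1/2}\varepsilon^3)$.

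The third step moves the argument of $\Phi$ to the new position of the particle of species 2. For quasi-local terms this costs $O(\varepsilon^{5/2})$. The only other term comes from the hopping kernel $\check e_2$, and equals

$$\sum_{x,y,z}\check e_2(z)\,\eta^R(y-x)\,c^\dagger_{1,y-z}c^\dagger_{2x}(\Phi_{x-z}-\Phi_x).$$

Split $c^\dagger_{1,y-z}$ into $c^\dagger_{1y}$ and gradients. In the part with $c^\dagger_{1y}$, evenness of $\check e_2$ produces second differences of $\Phi$. By Eqs. (15) and (16), both parts contribute $O(\varepsilon R^{1/2}\varepsilon^{3/2})=O(\varepsilon^2\Lambda^{-1/2})$. This proves Eq. (23).

The sum of Eqs. (22) and (23) is $\sum_x\rho_x^+\Phi_x$. The remainder in Eq. (10) contributes $O(\varepsilon^{3/2}/R)=o(\varepsilon^2)$. The term $\chi(Rp)v$ contains only slow fields, and has strength $\hat v(0)=g$ in the limit. Equation (21) follows as in the particle case. ∎

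### F. Bosonic momentum distribution function

Choose $\hat F(E)=\int dt\,F(t)e^{itE}$ smooth, compactly supported in $E<0$, and equal to 1 on $[-12t_B-2E_b,-E_b/2]$. Define

$$b'_x=b_x-\int dt\,F(t)\,e^{itK}b_xe^{-itK}.$$

This operator is quasi-local, uniformly in $\varepsilon$. Since $\mathcal K\ge0$, we have $b'_x\Psi=b_x\Psi$. The subtraction cancels the amplitude for removing an isolated boson, so $b_x'^\dagger|0\rangle=0$. It does not affect the amplitude for turning a slow molecule into a slow fermion. Hence

$$b'_x=\sum_{y,z}s(y,z)\,c^\dagger_{1,x+y}c_{2,x+z}+O_x,\qquad\sum_{y,z}s(y,z)=\sum_r\phi(r)=\sqrt Z,\tag{24}$$

where $s$ decays rapidly and $O_x$ has type $(1,2)$.

We must compute

$$\|b(u_\varepsilon)\Psi\|^2=\int\!\frac{d\mathbf k}{(2\pi)^3}\,|\hat u(\mathbf k)|^2\,n_B(\varepsilon\mathbf k).$$

By Eqs. (16) and (17), $O_x$ contributes $O(\varepsilon^3)$ to the vector $b(u_\varepsilon)\Psi$. The part of $c_2$ above momentum $\Lambda\varepsilon$ contributes $O(\varepsilon^{5/2}\Lambda^{-1/2})$.

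The rest is $\varepsilon^{3/2}$ times a bilinear operator in slow fields. Its rescaled kernel converges in $C_c^\infty$ to that of $\sqrt Z\,\mathsf S$ with cutoff $\chi(P/\Lambda)$, where

$$\mathsf S=\int d\mathbf x\,\bar u(\mathbf x)\,\mathsf c_1^\dagger(\mathbf x)\mathsf c_2(\mathbf x).$$

Therefore $\varepsilon^{-3/2}b(u_\varepsilon)\Psi\rightsquigarrow\sqrt Z\,\mathsf S\Omega$, which proves (ii).

Now let $\hat u$ be supported in $k<k_1-k_2$. In each term $\mathsf c_1^\dagger(\mathbf P-\mathbf k)\mathsf c_2(\mathbf P)$, either $P>k_2$ or $|\mathbf P-\mathbf k|<k_1$, with a uniform margin. Apply a smooth partition of unity in $\mathbf P$, and expand the kernel in a Fourier series. This writes the operator as an absolutely convergent sum of products of a bounded field and a translate of an operator $\gamma$ of Lemma 3.

The norm $\|\gamma_\varepsilon\Psi\|$ is translation invariant, so dominated convergence applies. Letting $\Lambda\to\infty$ afterwards gives

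$$\varepsilon^{-5/2}\,b(u_\varepsilon)\Psi\rightsquigarrow\sqrt Z\,\mathsf S\Omega'.\tag{25}$$

Since $\mathsf S\Omega=0$, there are only three ways for $\mathsf S$ to act on $\Omega'$.

1. It turns the excited molecule into a second excited fermion. Antisymmetrizing the two fermions gives the first line of Eq. (5).
2. It fills the fermion hole and creates a second molecular hole. Antisymmetrizing the two holes gives the second line.
3. It removes the excited molecule and fills the fermion hole. This would leave a fermion of momentum $\mathbf Q-\mathbf k$ outside its sea, which is impossible for $Q<k_2$.

The first two final states are orthogonal. Their denominators are at least $[(k_1-k)^2-k_2^2]/2M$ and $[k_1^2-(k_2+k)^2]/2m_F$, respectively, and grow as $p^2$. The integrals therefore converge, which justifies the limit $\Lambda\to\infty$. Since $M>m_F$, the first integrand is not identically zero. This proves (iii) and completes the proof of the theorem. ∎

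### G. Comparison with the T-matrix results

When the boson-fermion scattering length $a$ is much larger than the lattice spacing, $Z\simeq8\pi a^3$ and $M\simeq m_B+m_F$. Equation (3) is then the leading term of the distribution found in Ref. [5].

Equation (4) replaces the zero of that distribution by an occupation of order $(k_Fa)^3(k_Fa_{DF})^2$. Since the limit contains no delta function, the condensate fraction is $o(\varepsilon^5)$ when $k_1>k_2$.

Equation (2) contains the exact $a_{DF}$ in place of the Born value. For equal masses and zero range these are $1.18a$ [16] and $8a/3$, respectively. The exact value had previously been inserted on physical grounds [5].

The antisymmetrization in Eq. (5) provides a check. For $M=m_F$ both brackets would vanish at $k=0$, as required by the SU(2) symmetry of the effective mixture.

At low boson concentration, the second line of Eq. (5) is of higher order in $n_B/n_F$. With $\zeta=m_F/M$, the center of the limiting profile is then

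$$\frac{n_B(0)}{Zn_B}\simeq\frac{(1+\zeta)^2(k_{UF}a_{DF})^2}{\pi^2}\int dp\,dp'dq\;pp'q\Big[\frac1{p^2+\zeta p'^2-q^2}-\frac1{p'^2+\zeta p^2-q^2}\Big]^2,$$

where $|p-p'|<q<1<p,p'$. For heavy molecules the integral grows as $\frac34\ln(1/\zeta)$, because of the regions $p,q\to1$ and $p',q\to1$.

## III. STABILITY AT STRONG ATTRACTION

We now prove the proposition. We may set $W=0$, since $W\ge0$ and it does not affect states with one boson.

Let $N_b$ count lone bosons, let $t=t_F+t_B$, and let $T_*$ be the kinetic energy with dispersion $e(\mathbf p)$ for both $c$ species. Two-body perturbation theory gives

$$E_b=U-6t+6t^2/U+O(U^{-2}).$$

It also gives $X=X_1/U+X_2/U^2+O(U^{-3})$, with $X_2$ of finite range and

$$X_1=\sum_{|x-y|=1}(t_Fn_x^Bf_y^\dagger f_x+t_Bn_x^Fb_y^\dagger b_x)-\text{H.c.}$$

This is the usual strong-coupling generator (compare Ref. [17]). It cancels the hopping terms that change $N_b$. Taylor's formula and the Lieb-Robinson bound give, for the dressed Hamiltonian,

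$$H_0=UN_b+H^{(0)}+U^{-1}H^{(1)}+U^{-2}H^{(2)} .$$

Here $H^{(0)}$ and $H^{(1)}$ have finite range, $H^{(0)}$ conserves $N_b$, and $H^{(2)}$ is quasi-local uniformly in $U$. Each preserves the one-particle space.

Decompose $H^{(2)}$ as in Eq. (7). Its one-body dispersion is smooth, even, and zero at the origin. Together with the pair bound, this gives $\pm H^{(2)}\lesssim T_*$.

We classify the remaining local terms by whether their support contains a lone boson before and after they act.

*A lone boson on both sides.* These terms are $O(N_b)$.

*A lone boson on one side.* Such terms occur only in $H^{(1)}$. After subtracting the one-to-three parts, whose translates sum to zero, they have type $(2,2)$ and still have a lone boson on one side. By Cauchy-Schwarz they contribute at least $-CN_b-CU^{-2}T_*$.

*No lone boson.* These terms are given by second-order degenerate perturbation theory. Write $d$ for an on-site pair, and share the constant $E_b-U$ among its six bonds. The two-site terms $\mathfrak h_{xy}$ have the following eigenvalues.

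| Bond content | Eigenvalues |
|---|---|
| $0,0$ | $0$ |
| $f,0$ | $0,\ 2t_F$ |
| $d,0$ | $0,\ 4t_Ft_B/U$ |
| $f,f$ | $2t_F$ |
| $d,d$ | $2t^2/U$ |
| $d,f$ | $t_F+t^2/U\pm t_B$ |

For $t_B<t_F$, the only zero modes are the vacuum and the symmetric one-particle states. These are also zero modes of the bond term of $T_*$. Hence

$$T_*\lesssim U\sum\mathfrak h_{xy}+N_b .$$

The three-site terms are $O(1/U)$. They act on a path containing one $d$, one $f$, and one empty site. On that subspace the sum of the two bond terms is bounded below by a positive constant, uniformly in $U$. Indeed, a zero mode at $U=\infty$ must vanish when $d$ and $f$ are adjacent, and hopping of $f$ connects every other configuration to such a one.

Collecting the estimates, we obtain for large $U$

$$H_0\ge(1-C/U)\sum\mathfrak h_{xy}+(U-C)N_b-CU^{-2}T_*\ge\frac cU\,T_* .\tag{26}$$

This implies Eq. (9), and hence (S).

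Finally, the scattering equation gives $g=\langle\eta|T|\eta\rangle+\langle\psi|V|\psi\rangle$. The derivation of Eq. (26) applies to this energy per site, with one-body terms evaluated on $\eta$. All its steps are local inequalities or bounds on one-body dispersions, except for the pair bound. That bound holds for $\psi$ too: $\psi^{(2)}(0)=0$, so $|\psi^{(2)}(r)|^2\lesssim|r|\,\|\nabla\psi^{(2)}\|^2$. Since $\psi^{(2)}\to1$ at infinity,

$$g\ge\frac cU\|\nabla\psi^{(2)}\|^2>0 .\qquad∎$$

## IV. CONCLUDING REMARKS

In a stable molecular mixture, indirect Pauli exclusion lowers the bosonic occupation by a factor of order $(k_Fa_{DF})^2$, but it does not empty the region. Equations (4) and (5) give the residual occupation of the true ground state in terms of $Z$, $M$, and $a_{DF}$. For the hard-core Bose-Fermi Hubbard model with $m_B>m_F$ and strong attraction, the result is unconditional.

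For other parameters the theorem is conditional on (S). In particular, we have not proved (S) for molecules much larger than the lattice spacing, the regime of Ref. [5]. There a boson-boson repulsion is needed to exclude Efimov states. Our limits also involve averaging over an arbitrarily small fixed fraction of the Fermi momentum. They bound the condensate fraction by $o(\varepsilon^5)$, but do not show that it vanishes exactly.
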